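\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lf}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bq}{\mathbf q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\title[The motivic zeta function of a monomial curve]{The motivic Igusa zeta function of an arbitrary monomial curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mourtada, Veys and Vos determined the motivic Igusa zeta function, and its poles, for monomial curves having the semigroup of a plane branch. We give a closed formula for every monomial curve, and in fact for every binomial ideal. It is a sum over finitely many explicit points, called corners. In each embedding dimension, we prove for a set of monomial curves of density one that the poles are simple and correspond bijectively to the corners. This does not hold for all curves. In embedding dimension three, we find every exception and list the poles of every monomial curve with their orders.
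\end{abstract}

\maketitle

\section*{Introduction}

Igusa's zeta function counts the solutions of polynomial equations modulo the powers of a prime. Its motivic counterpart, due to Denef and Loeser~\cite{DL2}, records the solutions in the rings $\C[t]/(t^m)$. For a subscheme $Y\subset\C^n$ with jet schemes $Y_m$, it is given by
\[Z^{mot}_Y(T)=1-\frac{1-T}{T}J_Y(T),\qquad J_Y(T):=\sum_{m\geq1}[Y_{m-1}]\,\Lf^{-nm}T^m,\]
where $\Lf$ is the class of the affine line. A principalization of the ideal of $Y$ shows that this function is rational, but usually produces many candidate poles that are not poles.

Mourtada, Veys and Vos~\cite{MVV} computed $Z_Y^{mot}(T)$ for the monomial curves $Y\subset\C^{g+1}$ whose semigroup is that of a plane branch, and showed that it has exactly $g+1$ poles, all simple. The monodromy conjecture for these curves was then proved in~\cite{MMVV}. These curves are complete intersections with a triangular system of equations, on which the computation depends. Formulas are also known for monomial ideals~\cite{HMY}, for non-degenerate mappings~\cite{VZ}, and for normal toric surfaces~\cite{N}. The series of toric varieties computed in~\cite{CG} is a different one, as it only counts jets that lift to arcs. For general binomial ideals, polyhedral methods give the log canonical threshold~\cite{BE} and the multiplier ideals~\cite{Alg}. The multiplier ideals of monomial curves in $\C^3$ were found earlier by Thompson~\cite{T1,T2}. \\

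In this article, we drop every hypothesis on the semigroup. To any binomial ideal, we attach a piecewise affine function $\lambda$ and a finite set of points $v\in\Q^n_{\geq0}$, its \emph{corners}. Theorem~\ref{ThmFormula} expresses the motivic zeta function as a sum with one explicit term for each corner. In particular,
\[Z^{mot}_Y(T)\prod_v\big(1-\Lf^{-\nu_v}T^{N_v}\big)\in\Z[\Lf^{-1}][T],\qquad \frac{\nu_v}{N_v}=\lambda(v).\]
The theorem also gives a necessary and sufficient condition for a candidate $\Lf^{\lambda(v)}$ to be a pole of a given order. The list of poles in~\cite{MVV} follows quickly, under a weaker hypothesis, see Proposition~\ref{PropChain}.

One would like every corner to give a simple pole, as it does for a plane semigroup. Theorem~\ref{ThmGeneric} proves this for almost all monomial curves $t\mapsto(t^{a_1},\ldots,t^{a_n})$, for every $n$. For all curves the statement is false, already when $n=3$. Theorem~\ref{ThmThree} settles that case completely: there are at most five corners, and a corner drops out in exactly three situations. Two of them come from a variable that occurs linearly in an equation. The third is an infinite family containing the semigroup $\langle13,29,30\rangle$. We also find double poles, and poles that the topological zeta function does not detect.

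For $n\geq4$ and a curve not covered by Proposition~\ref{PropChain} or Theorem~\ref{ThmGeneric}, we obtain the poles only through the criterion of Theorem~\ref{ThmFormula}, not as a list. We do not treat the monodromy conjecture. \\

As in~\cite{MVV}, we work with jet schemes instead of a principalization. We sort jets by the orders of their coordinates, as is customary in toric problems~\cite{HMY,Is}, and we linearize binomials by logarithms, a device also used in~\cite{Alg}. The summation rests on Brion's theorem~\cite{Br}.

Section~\ref{SecCorners} introduces the corners, and Section~\ref{SecPrelim} recalls what we need about zeta functions and cones. The classes of the jet schemes are computed in Section~\ref{SecJets} and summed in Section~\ref{SecZeta}. Sections~\ref{SecPoles} and~\ref{SecThree} deal with the poles. We write $\N=\Z_{\geq 0}$, $\one=(1,\ldots,1)$ and $|w|=\one\cdot w$.

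\section{Monomial curves and their corners}\label{SecCorners}

Let $a=(a_1,\ldots,a_n)$ be a primitive vector of positive integers, with $n\geq2$. The associated \emph{monomial curve} is the image of $t\mapsto(t^{a_1},\ldots,t^{a_n})$. Its ideal is generated by the binomials $x^{\ell^+}-x^{\ell^-}$, where $\ell$ runs through the lattice $L:=a^\perp\cap\Z^n$ and $\ell^\pm$ are the positive and negative parts of $\ell$.

More generally, let $Y\subset\C^n$ be defined by an ideal $I$ with non-zero generators
\[f_j=x^{\alpha_j}-\xi_jx^{\beta_j},\qquad \xi_j\in\C^*,\quad j=1,\ldots,r.\]
Monomials are included by taking $\alpha_j=\beta_j$. Put $\ell_j:=\alpha_j-\beta_j$ and $\T:=(\C^*)^n$. We call $w\in\R^n_{\geq0}$ \emph{admissible} if
\[\min(\alpha_j\cdot w,1)=\min(\beta_j\cdot w,1)\quad\text{for all }j.\]
If this common value is less than $1$, we say that $j$, or $f_j$, is \emph{active} at $w$. Let $H_w\subset\T$ be the zero set of the active $f_j$. It is a finite, possibly empty, disjoint union of translates of a subtorus. A \emph{layer} is a connected component of some $H_w$; there are finitely many. For a layer $W$, put
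\[P_W:=\{w\text{ admissible}\mid W\text{ is a component of }H_w\}.\]
Finally, define continuous functions on $\R^n_{\geq0}$ by
\[\rho(w):=\int_0^1\rk\{\ell_j\mid\alpha_j\cdot w<t\}\,dt,\qquad\lambda(w):=|w|+\rho(w).\]
A point $v$ is a \emph{corner} if, for some layer $W$, it lies in $P_W$ but not in the interior of a segment in $P_W$ on which $\rho$ is affine.

Let $\cJ_W$ be the set of $j$ for which $f_j$ vanishes on $W$. Let $E_W\subset\R^n$ be the span of the cocharacters of the subtorus parallel to $W$, so that $\dim E_W=\dim W$.

\begin{lem}\label{LemPW}
The set $P_W$ consists of the $w\in E_W\cap\R^n_{\geq0}$ such that
\begin{enumerate}
\item $\alpha_j\cdot w\geq1$ and $\beta_j\cdot w\geq1$ for all $j\notin\cJ_W$; and
\item the $\ell_j$ with $j\in\cJ_W$ and $\alpha_j\cdot w<1$ span $E_W^\perp$.
\end{enumerate}
On $P_W$, the function $\rho$ equals the convex function
\[\rho_W(w):=\max_{\cB}\sum_{j\in\cB}(1-\alpha_j\cdot w),\]
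where $\cB\subset\cJ_W$ runs through the sets indexing a basis of $E_W^\perp$. A set $\cB$ attaining the maximum consists of active indices.
\end{lem}

\begin{proof}
The layer $W$ is a component of $H_w$ if and only if the active indices lie in $\cJ_W$ and the corresponding $\ell_j$ span $E_W^\perp$. As $\ell_j\cdot w=0$ for active $j$, this gives the description of $P_W$. The rest is the greedy algorithm: for each $t\leq 1$, a basis of maximal weight has exactly $\rk\{\ell_j\mid\alpha_j\cdot w<t\}$ elements with $\alpha_j\cdot w<t$.
\end{proof}

The hyperplanes among
\begin{equation}\label{EqHyp}
w_i=0,\quad\alpha_j\cdot w=1,\quad\beta_j\cdot w=1,\quad\ell_j\cdot w=0,\quad(\alpha_j-\alpha_k)\cdot w=0
\end{equation}
cut $\R^n_{\geq0}$ into relatively open polyhedra, which we call \emph{cells}. Each $P_W$ is a union of cells, and $\rho$ is affine with integer coefficients on each of them. Hence, every corner is a zero-dimensional cell, and there are only finitely many. For a corner $v$, let $N_v$ be the least positive integer with $N_vv\in\Z^n$, and put $\nu_v:=N_v\lambda(v)\in\Z$.

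\section{Zeta functions and sums over cones}\label{SecPrelim}

The points of the jet scheme $Y_{m-1}$ are the solutions of $f_1=\cdots=f_r=0$ in $(\C[t]/(t^m))^n$. We take its class in the Grothendieck ring of complex varieties with $\Lf$ inverted, and we write $q:=\Lf^{-1}$.

All our zeta functions will lie in $\Z[q][[T]]\cap\Q(q,T)$. We say that $\Lf^{\lambda_0}$ is a \emph{pole of order $k$} if $k\geq1$ is the largest order of a pole at $T=\theta\Lf^{\lambda_0}$, for $\theta$ a root of unity. Equivalently, exactly $k$ factors $1-\Lf^{-\nu}T^N$ with $\nu/N=\lambda_0$ are needed in the denominator. This is the analogue of the real part of a $p$-adic pole. The topological zeta function~\cite{DL1,DL2} is
\[Z_Y^{top}(s)=\lim_{q\to1}Z^{mot}_Y(q^s).\]
If $-\lambda_0$ is a pole of it, then $\Lf^{\lambda_0}$ is a pole of $Z_Y^{mot}(T)$ of at least the same order. \\

Let $z=(z_1,\ldots,z_n)$. A formal series $F=\sum_{w\in\Z^n}c_wz^w$ over $\Q(q)$ is \emph{summable} if $DF$ is a Laurent polynomial for some Laurent polynomial $D\neq0$. Its \emph{sum} is then the rational function $(DF)/D$. All sums over cones below are meant in this sense. We use the following facts, see~\cite{Br} and~\cite[Chapters IV and VIII]{Ba}.
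\begin{enumerate}
\item[(F1)] The series of the lattice points in a rational polyhedron is summable. Its sum is zero if the polyhedron contains a line. Otherwise, it is the total of the sums for the tangent cones at the vertices. By inclusion--exclusion over the faces, the same holds for relative interiors.
\item[(F2)] Let $E$ be a rational subspace of dimension $d$, with volume normalized by $E\cap\Z^n$. To every rational cone $K\subset E$ one assigns a rational function $\int_Ke^{-\eta\cdot y}dy$ of $\eta$. It is linear in the indicator function of $K$ and equals the integral where that converges. It is zero if $K$ contains a line or has dimension less than $d$. For a simplicial cone with generators $y_1,\ldots,y_d$, it is $\vol(y_1,\ldots,y_d)/\prod_i\eta\cdot y_i$.
\item[(F3)] Linear relations between indicator functions of closed polyhedral cones are preserved by duality.
\end{enumerate}

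\section{Jet schemes of monomial curves}\label{SecJets}

In this section, $I$ is any binomial ideal. Put $\bq:=(q,\ldots,q)$, and consider for $m\geq1$ the series
\[V_m(z):=\sum_W(1-q)^{\dim W}\sum_{w\in mP_W\cap\Z^n}z^wq^{m\rho(w/m)}.\]

\begin{prop}\label{PropJets}
The series $V_m(z)\prod_i(1-z_i)$ lies in $\Z[q,z]$. Moreover, $V_m(\bq)\in\Z[q]$ and
\[[Y_{m-1}]\,\Lf^{-nm}=V_m(\bq).\]
\end{prop}

\begin{proof}
Let $\gamma\in(\C[t]/(t^m))^n$, and let $w_i\in\{0,\ldots,m\}$ be the order of $\gamma_i$, with $w_i=m$ if $\gamma_i=0$. A monomial $\gamma^\alpha$ has order $\min(\alpha\cdot w,m)$. Hence, $\gamma$ can only lie in $Y_{m-1}$ if $w/m$ is admissible. Fix such a $w$. For $w_i<m$, write uniquely
\[\gamma_i=x_it^{w_i}\exp\Big(\sum_{k=1}^{m-1-w_i}b_{ik}t^k\Big),\qquad x_i\in\C^*,\ b_{ik}\in\C.\]
The inactive $f_j$ vanish at $\gamma$. An active $f_j$ only involves variables with $w_i\leq\alpha_j\cdot w<m$, and it vanishes at $\gamma$ if and only if
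\[f_j(x)=0\quad\text{and}\quad\sum_i\ell_{ji}b_{ik}=0\quad\text{for }1\leq k<m-\alpha_j\cdot w.\]
Put $\rho_k:=\rk\{\ell_j\mid\alpha_j\cdot w<m-k\}$, so that $\sum_{k\geq0}\rho_k=m\rho(w/m)$. Let $h$ be the number of $i$ with $w_i=m$. The jets in $Y_{m-1}$ of order $w$ form a disjoint union, over the components $W$ of $H_{w/m}$, of varieties
\[(\C^*)^{\dim W-h}\times\C^{\,nm-|w|-(n-h)-\sum_{k\geq1}\rho_k}.\]
Since $\rho_0=n-\dim W$, the class of such a variety times $q^{nm}$ is $(1-q)^{\dim W-h}q^{|w|+m\rho(w/m)}$.

Increasing a coordinate $w_i\geq m$ changes neither the admissibility of $w/m$, nor $H_{w/m}$, nor $\rho(w/m)$. Therefore, $V_m(z)$ is the finite sum, over the same pairs $(w,W)$, of the terms
\[(1-q)^{\dim W}z^wq^{m\rho(w/m)}\prod_{w_i=m}(1-z_i)^{-1}.\]
All assertions follow.
\end{proof}

\begin{rem}\label{RemIntrinsic}
Let $mw\in\N^n$, and consider the arcs of order $mw$ along which $I$ has order at least $m$. By the same computation, such arcs exist only if $w$ is admissible. In that case, their leading coefficients form the set $H_w$, and if it is non-empty, their codimension is $m\lambda(w)$. Thus, the sets $P_W$, the function $\lambda$ on them, and the corners do not depend on the chosen binomial generators.
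\end{rem}

\section{Motivic zeta function of monomial curves}\label{SecZeta}

For a zero-dimensional cell $v$ and a layer $W$, let
\[K_{W,v}:=\{y\in\R^n\mid v+\epsilon y\in P_W\text{ for all small }\epsilon>0\},\]
and let $\rho_v(y)$ be the derivative of $\rho$ at $v$ in the direction $y$. The \emph{contribution} of $v$ is the rational function
\[G_v(m;z):=\sum_W(1-q)^{\dim W}\sum_{\substack{y\in K_{W,v}\\ mv+y\in\Z^n}}z^{mv+y}\,q^{m\rho(v)+\rho_v(y)}.\]
It is computed by subdividing each $K_{W,v}$ into simplicial cones on which $\rho_v$ is linear and summing geometric series. Doing so for $z=(q^{u_1},\ldots,q^{u_n})$ with generic $u$, we see that the limit for $q\to1$ does not depend on $m$ and equals
\begin{equation}\label{EqR}
R_v(u):=\sum_W\ \sum_{\langle y_1,\ldots,y_d\rangle}\frac{\vol(y_1,\ldots,y_d)}{\prod_{i=1}^d\big(u\cdot y_i+\rho_v(y_i)\big)}.
\end{equation}
Here, the inner sum runs over the cones of dimension $d=\dim W$ in the subdivision.

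\begin{theo}\label{ThmFormula}
Let $Y\subset\C^n$ be a monomial curve, or any subscheme defined by binomials, and let $v$ run through its corners.
\begin{enumerate}
\item We have
\[Z^{mot}_Y(T)=1-\frac{1-T}{T}\left[\sum_v\frac{\sum_{m=1}^{N_v}G_v(m;z)T^m}{1-z^{N_vv}q^{N_v\rho(v)}T^{N_v}}\right]_{z=\bq},\]
and $Z^{mot}_Y(T)\prod_v(1-\Lf^{-\nu_v}T^{N_v})\in\Z[\Lf^{-1}][T]$.
\item For $\lambda_0\in\Q$, the function $\sum_{\lambda(v)=\lambda_0}G_v(m;z)$ is regular at $z=\bq$. Its value there is $q^{\lambda_0m}$ times a quasi-polynomial in $m$. The candidate $\Lf^{\lambda_0}$ is a pole if and only if this quasi-polynomial is non-zero, and its order is then one more than the degree.
\item We have
\[Z^{top}_Y(s)=1-s\left[\sum_v\frac{R_v(u)}{s+u\cdot v+\rho(v)}\right]_{u=\one}.\]
\end{enumerate}
\end{theo}

The following lemma removes the superfluous vertices.

\begin{lem}\label{LemVanish}
If a zero-dimensional cell $v$ is not a corner, then $G_v(m;z)=0$.
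\end{lem}

\begin{proof}
The admissible set is closed, so we may assume that $v$ is admissible. An index active at $v$ stays active nearby. Hence, a layer $W$ with $K_{W,v}\neq\emptyset$ lies in a unique component $W_0$ of $H_v$. We fix $W_0$ and show that the layers $W\subset W_0$ together contribute zero.

Since $v\in P_{W_0}$ is not a corner, $\rho$ is affine on a segment in $P_{W_0}$ with midpoint $v$. By Lemma~\ref{LemPW}, its direction $y_0$ satisfies the following conditions:
\begin{itemize}
\item $y_0\in E_{W_0}$, and $(y_0)_i=0$ whenever $v_i=0$;
\item $\alpha\cdot y_0=0$ whenever $\alpha\in\{\alpha_j,\beta_j\}$, $j\notin\cJ_{W_0}$ and $\alpha\cdot v=1$;
\item $\kappa:=-\sum_{j\in\cB}\alpha_j\cdot y_0$ is the same for all $\cB$ attaining the maximum $\rho_{W_0}(v)$.
\end{itemize}
These are rational linear conditions, so they have a solution $y_0\in\Z^n\setminus\{0\}$.

Take $w\in P_W$ close to $v$, and put $w':=w+\epsilon y_0$ with $|\epsilon|$ small. For $j\in\cJ_{W_0}$, we have $\ell_j\cdot w'=0$. For the other $j$, the numbers $\min(\alpha_j\cdot w,1)$ and $\min(\beta_j\cdot w,1)$ are unchanged on passing to $w'$. Hence, $w'$ is admissible and $H_{w'}\cap W_0=H_w\cap W_0$, which gives $w'\in P_W$. Furthermore, near $v$,
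\[\rho(w)=\rho_{W_0}(w)+\int_0^1\rk\big\{\ell_j|_{E_{W_0}}\ \big|\ j\notin\cJ_{W_0},\ \alpha_j\cdot w<t\big\}\,dt.\]
The integral is the same for $w$ and $w'$, so $\rho(w')=\rho(w)+\epsilon\kappa$.

Thus, $K_{W,v}$ is invariant under translation by $\R y_0$, and $\rho_v(y+y_0)=\rho_v(y)+\kappa$ on it. The series in question is therefore annihilated by $1-q^\kappa z^{y_0}$, and its sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFormula}]
Apply (F1) to $m\tau$ for each cell $\tau\subset P_W$, multiplying the $z_i$ by powers of $q$ to account for the affine function $\rho|_\tau$. After collecting the terms at each vertex, Lemma~\ref{LemVanish} gives $V_m(z)=\sum_vG_v(m;z)$, with $v$ running through the corners. By definition,
\[G_v(m+N_v;z)=z^{N_vv}q^{N_v\rho(v)}G_v(m;z).\]
So the bracket in (1) is $J(z,T):=\sum_{m\geq1}V_m(z)T^m$. Its product with all the denominators is a polynomial in $T$. By Proposition~\ref{PropJets}, we can put $z=\bq$ in it, and the coefficients then lie in $\Z[q]$. This proves (1).

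Let $D_{\lambda_0}$ be the product of the denominators with $\lambda(v)=\lambda_0$. Over the local ring of $\Q(q)[z]$ at $\bq$, these polynomials have invertible leading coefficients and pairwise coprime reductions. The corresponding partial fraction decomposition of $J(z,T)/T$ is therefore defined over this ring. Its term with denominator $D_{\lambda_0}$ is $\sum_{m\geq1}\sum_{\lambda(v)=\lambda_0}G_v(m;z)T^{m-1}$. At $z=\bq$, this term has negative degree and carries exactly the poles $T=\theta\Lf^{\lambda_0}$. This proves (2).

For (3), triangulate the cones over the sets $\tau\times\{1\}\subset\R^{n+1}$. This writes $(1-q^s)J(q^u,q^s)$ as a finite sum of fractions. Each has a factor $(1-q^s)(1-q)^{\dim W}$ in its numerator and at most $\dim W+1$ factors $1-q^c$ in its denominator, with $c>0$ for $s>0$ and $u$ near $\one$. Hence, the limits $q\to1$ and $u\to\one$ commute, and (3) follows from (1).
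\end{proof}

We first apply this to a class containing the curves of~\cite{MVV}. For those, in the notation below, one even has $d_i<a_{i+1}$.

\begin{prop}\label{PropChain}
Suppose that the ideal of the monomial curve $Y$ with exponents $(a_0,\ldots,a_g)$ is generated by $f_i=x_i^{n_i}-x^{\beta_i}$ for $i=1,\ldots,g$, where $x^{\beta_i}$ only involves $x_0,\ldots,x_{i-1}$ and $x^{\beta_1}=x_0^{n_0}$. Suppose that $n_0,\ldots,n_g\geq2$ and that the degrees $d_i:=n_ia_i$ satisfy $d_1\leq\cdots\leq d_g$. Put
\[\lambda_i:=\frac1{d_i}\Big(\sum_{j=0}^ia_j-\sum_{j=1}^{i-1}d_j\Big)+(i-1)+\sum_{j=i+1}^g\frac1{n_j}\quad(1\leq i\leq g),\qquad\lambda_{g+1}:=g.\]
Then, the poles of $Z^{mot}_Y(T)$ are exactly the $\Lf^{\lambda_i}$, and they are simple.
\end{prop}

\begin{proof}
Put $e_i:=\gcd(a_0,\ldots,a_i)$. The $\ell_i$ form a basis of $L$. Hence, $n_i=e_{i-1}/e_i$ for $i\geq1$, and every $H_w$ is connected. Write $w_j=a_jt_j$. Then, $\beta_i\cdot w/d_i$ is a convex combination of $t_0,\ldots,t_{i-1}$. If $f_1,\ldots,f_i$ are active and $f_{i+1}$ is not, we get $t_0=\cdots=t_i\geq1/d_{i+1}$. By induction on $j>i$, the equation $f_j$ is inactive and $t_j\geq1/d_j$. The sets $P_W$ are therefore
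\[\Big\{t(a_0,\ldots,a_i)\ \Big|\ \frac1{d_{i+1}}\leq t<\frac1{d_i}\Big\}\times\prod_{j>i}\Big[\frac1{n_j},\infty\Big),\qquad i=0,\ldots,g,\]
where $1/d_0:=\infty$ and $1/d_{g+1}:=0$, and empty sets are discarded. The corners are $v_{g+1}:=0$ and $v_i:=(a_0/d_i,\ldots,a_i/d_i,1/n_{i+1},\ldots,1/n_g)$ for $1\leq i\leq g$, with $\lambda(v_i)=\lambda_i$.

On the $i$th set, $\lambda$ has derivative $-\Delta_i$ along the primitive vector $(a_0,\ldots,a_i)/e_i$, where $\Delta_i:=(\sum_{j=1}^id_j-\sum_{j=0}^ia_j)/e_i$. We have $\Delta_0=-1$ and $\Delta_1=n_0n_1-n_0-n_1>0$. Also, $\Delta_i=n_i\Delta_{i-1}+(n_i-1)a_i/e_i$, so the $\Delta_i$ increase strictly. Hence, distinct corners have distinct values of $\lambda$, and
\[Z^{top}_Y(s)=1-s\sum_{i=1}^{g+1}\Big(\frac1{\Delta_i}-\frac1{\Delta_{i-1}}\Big)\frac1{s+\lambda_i},\qquad\frac1{\Delta_{g+1}}:=0.\]
A maximal run $v_i=\cdots=v_j$ gives the coefficient $1/\Delta_j-1/\Delta_{i-1}\neq0$.
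\end{proof}

\section{Poles of the motivic zeta function of a general monomial curve}\label{SecPoles}

From now on, $Y$ is a monomial curve. We begin with the converse of Lemma~\ref{LemVanish}.

\begin{prop}\label{PropNonzero}
For every corner $v$, the rational function $R_v(u)$ is non-zero.
\end{prop}

As $H_v$ can be disconnected, we have to exclude cancellation between its components. The next lemma does so with Brion's device of triangulating dual cones.

\begin{lem}\label{LemCones}
Let $K_1,\ldots,K_k\subset E$, with $k\geq1$, be closed rational polyhedral cones without lines that have a common interior point $y^*$. Then, $\sum_i\int_{K_i}e^{-\eta\cdot y}dy$ is a non-zero function of $\eta$.
\end{lem}

\begin{proof}
Triangulate the dual of $K_i$ and dualize back. By (F3), the indicator function of $K_i$ is, modulo cones with lines, a sum of indicator functions of simplicial cones containing $K_i$. So we may assume that all $K_i$ are simplicial.

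Choose $\eta_0$ positive on the generators of $K_1$ and non-zero on those of all $K_i$. Let $K_i'$ be obtained from $K_i$ by reversing the generators on which $\eta_0$ is negative. For $\eta$ near $\eta_0$, the sum is the convergent Laplace transform of $\sum_i\pm1_{K_i'}$, with the sign $+$ if $K_i'=K_i$. If $K_i'\neq K_i$, then $y^*\notin K_i'$. Hence, this signed sum is positive near $y^*$, and the injectivity of the Laplace transform concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropNonzero}]
All components $W_0$ of $H_v$ have the same space $E_{W_0}=E$, say of dimension $d$. The other layers occurring in~\eqref{EqR} have smaller dimension. By Lemma~\ref{LemPW}, each $K_{W_0,v}$ is defined in $E$ by inequalities $\alpha\cdot y\geq0$ with $\alpha\in\N^n\setminus\{0\}$, so it contains $a$ in its interior. By the same lemma, $\rho_v$ agrees on all these cones with a single convex piecewise linear function on $E$. Let $D\ni a$ be a maximal domain of linearity of this function, on which it is $y\mapsto-p\cdot y$.

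Put $u=p+\epsilon\eta$ with $\eta$ generic. A term of~\eqref{EqR} has a pole of order $d$ at $\epsilon=0$ exactly when its cone has dimension $d$ and lies in $D$. So the coefficient of $\epsilon^{-d}$ is
\[\sum_{W_0}\int_{D\cap K_{W_0,v}}e^{-\eta\cdot y}dy.\]
These cones have a common interior point. Those containing a line contribute zero, and since $v$ is a corner, at least one contains no line. Now apply Lemma~\ref{LemCones}.
\end{proof}

The zeta function only involves the value $u=\one$. The point of the next proof is that varying the curve has the same effect as varying $u$. Recall that a positive proportion of the vectors in $\{1,\ldots,X\}^n$ is primitive.

\begin{theo}\label{ThmGeneric}
Fix $n\geq2$. For all but $o(X^n)$ of the primitive vectors $a\in\{1,\ldots,X\}^n$, the associated monomial curve $Y$ has the following properties. The function $\lambda$ is injective on the set of corners $v$, the poles of $Z^{mot}_Y(T)$ are exactly the $\Lf^{\lambda(v)}$, and those of $Z^{top}_Y(s)$ are exactly the $-\lambda(v)$. All these poles are simple.
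\end{theo}

\begin{proof}
Put $Q:=X^{1/(n-1)}$ and fix $0<\delta<1$. We use the supremum norm. \\

\textbf{Step 1: a short basis.} We discard $a$ if some $a_i<\delta X$, or if $L$ contains a non-zero vector of norm at most $\delta Q$. For a primitive $\ell$ with $\|\ell\|\leq X$, the lattice $\ell^\perp\cap\Z^n$ has covolume at least $\|\ell\|$ and a fundamental domain of diameter $O(\|\ell\|)$. So it has $O(X^{n-1}/\|\ell\|)$ points of norm at most $X$. Summing over $\|\ell\|\leq\delta Q$, we see that $O(\delta X^n)$ vectors are discarded, with a constant depending only on $n$.

From now on, constants may depend on $n$ and $\delta$. For the remaining $a$, the lattice $L$ has covolume $O(Q^{n-1})$. By Minkowski's second theorem, it has a basis of vectors of norm $O(Q)$. Let $M$ be the $n\times(n-1)$ matrix with these columns. Its maximal minors are the $\pm a_i$, so $M$ determines $a$. \\

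\textbf{Step 2: uniform generators.} Every point of $a^\perp$ lies within some distance $Q'=O(Q)$ of $L$. Let $\alpha,\beta\in\N^n$ satisfy $a\cdot\alpha=a\cdot\beta=:D$. If $D\leq Q'|a|$, then $\|\alpha-\beta\|\leq nQ'/\delta$. Otherwise, put
\[\alpha':=Q'\one+\Big(1-\frac{Q'|a|}{D}\Big)\alpha,\]
and define $\beta'$ likewise. These points have degree $D$ and lie within distance $nQ'/\delta$ of $\alpha$ and $\beta$, respectively. All coordinates on the segment $[\alpha',\beta']$ are at least $Q'$. Divide it into steps of length at most $Q'$, and replace each division point by a nearest point of $\alpha+L$. This joins $\alpha$ to $\beta$ inside $\N^n\cap(\alpha+L)$ by steps of norm $O(Q)$.

Hence, $I$ is generated by the $x^{\ell^+}-x^{\ell^-}$ with $\ell\in L$ and $\|\ell\|=O(Q)$. Write $\ell=Mg$. As $a_n\geq\delta Q^{n-1}$, Cramer's rule gives $\|g\|=O(1)$. By Remark~\ref{RemIntrinsic}, we may thus take for the $\ell_j$ the vectors $Mg$, with $g$ in a finite set $\mathcal G\subset\Z^{n-1}\setminus\{0\}$ that depends only on $n$ and $\delta$. \\

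\textbf{Step 3: finitely many rational functions.} Compute~\eqref{EqR} by triangulating the tangent cones of the cells without adding rays. By Theorem~\ref{ThmFormula}, the curve has the required properties if the numbers
\begin{equation}\label{EqNumbers}
\lambda(v)-\lambda(v'),\qquad|y|+\rho_v(y),\qquad R_v(\one)
\end{equation}
are non-zero, where $v\neq v'$ are corners and $y$ is a ray occurring in~\eqref{EqR}.

We claim that these numbers are given by formulas from a finite list of rational functions of $M$, depending only on $\mathcal G$. Once the signs of the entries of the $Mg$ are fixed, the coefficients in~\eqref{EqHyp} are constant or linear in $M$. Cramer's rule then expresses each $v$, and each $y$ normalized to have some coordinate $\pm1$, by one of finitely many formulas. The same follows for $\rho(v)$ and $\rho_v(y)$. The map $\T\to(\C^*)^{n-1}$ given by $M$ is surjective with connected kernel. So the layers are inverse images of members of a fixed finite set, and the number of terms in~\eqref{EqR} is bounded. Moreover, $E_W^\perp\cap\Z^n$ has a basis $Mg_1,\ldots,Mg_k$ with the $g_i$ in a fixed finite set. Finally, $\vol(y_1,\ldots,y_d)$ is, up to sign, a non-zero maximal minor of $(y_1,\ldots,y_d)$ divided by the complementary minor of $(Mg_1,\ldots,Mg_k)$. This proves the claim.

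Now evaluate the formulas belonging to $M$ at $U^{-1}M$, where $U$ is the diagonal matrix with positive entries $u_1,\ldots,u_n$. Then, $v$ becomes $Uv$, and $y$ becomes $Uy$ up to a positive factor. Ignoring that factor, $\rho(v)$ and $\rho_v(y)$ are unchanged, and the volumes are multiplied by $\det U$. Up to positive factors, the expressions~\eqref{EqNumbers} thus become
\[u\cdot(v-v')+\rho(v)-\rho(v'),\qquad u\cdot y+\rho_v(y),\qquad R_v(u).\]
By Proposition~\ref{PropNonzero}, none of these vanishes identically. Hence, all the rational functions that actually occur are non-zero.

It follows that the theorem can only fail for $a$ if $M$ is a zero of a fixed non-zero polynomial. There are $O(Q^{n(n-1)-1})=O(X^n/Q)$ such integer matrices with entries $O(Q)$. Letting first $X\to\infty$ and then $\delta\to0$ ends the proof.
\end{proof}

\section{Poles in embedding dimension three}\label{SecThree}

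Let $a_1,a_2,a_3$ be the minimal generators of their semigroup. By Herzog~\cite{H}, after permuting the variables, one of two cases occurs. Either $I=(x_1^c-x_2^bx_3^e,\,x_2^p-x_3^l)$ with $b,e\geq0$, or $I$ is generated by
\begin{equation}\label{EqHerzog}
f_1=x_1^c-x_2^bx_3^e,\qquad f_2=x_2^p-x_1^kx_3^l,\qquad f_3=x_3^{e+l}-x_1^{c-k}x_2^{p-b},
\end{equation}
with all exponents positive. Let $d_j$ be the degree of $f_j$ for the weights $a$.

In the first case, Proposition~\ref{PropChain} applies unless $b,e\geq1$ and $ca_1<pa_2$. In that event, we have~\eqref{EqHerzog} with $k=0$, with $f_3$ redundant and $d_1<d_2<d_3$. In the second case, the shape of the equations is symmetric in the variables, and the $d_j$ are distinct. For instance, $d_1=d_2$ would give $x_2^{p-b}-x_3^e\in I$, which is false modulo $(x_1,x_3)$. It thus remains to treat~\eqref{EqHerzog} with
\begin{equation}\label{EqRange}
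c\geq2,\qquad0\leq k<c,\qquad1\leq b<p,\qquad e,l\geq1,\qquad d_1<d_2<d_3.
\end{equation}
Any two of the $\ell_j$ form a basis of $L$. Hence, $\gcd(b,c,e)=1$ and
\[a=(bl+ep,\ ek+cl,\ cp-bk).\]
Put $\varepsilon:=e(c-k)-kl$ and $\tau:=\max\big(\frac{c-k}{cl},\frac1{e+l}\big)$, and consider the points
\[O:=0,\qquad S:=\frac a{d_2},\qquad A:=\Big(\frac1c,\frac1p,\frac{p-b}{ep}\Big),\qquad B:=\Big(\frac1c,\frac{1-e\tau}b,\tau\Big),\]
and, if $k>0$,
\[C:=\frac1{e+l}\Big(\frac ek,\ \frac{\min(kl,e(c-k))}{bk},\ 1\Big).\]
We have $C=B$ exactly when $\varepsilon=0$.

\begin{prop}\label{PropThree}
The corners are $O,S,A,B$ and, if $k>0$, $C$. We have $\lambda(O)=2$, and $\lambda(v)=|v|+\max(0,1-cv_1)<2$ at the other corners. There are three layers, and the closures of their sets $P_W$ are:
\begin{enumerate}
\item the segment $OS$;
\item a polygon $\Pi$, which is $SAB$ if $\varepsilon\geq0$ and $SABC$ if $\varepsilon<0$;
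\item a polyhedron with recession cone $\R^3_{\geq0}$, whose bounded edges are $AB$ and, if $\varepsilon>0$ and $k>0$, $BC$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $w_i=a_it_i$. If only $f_2$ were active, then $t_2<1/d_2<1/d_1\leq t_1$. As $t_2$ is a convex combination of $t_1$ and $t_3$, we would get $t_3\leq t_2$, and so $bw_2+ew_3\leq d_1t_2<1$, a contradiction. If only $f_3$ were active, then $t_3<1/d_3$ would be a convex combination of $t_1,t_2\geq1/d_2$, which is impossible. If at least two equations are active, then $w=ta$ with $0\leq t<1/d_2$. This gives (1).

In the other cases, $f_2$ and $f_3$ are inactive, so
\[pw_2\geq1,\qquad kw_1+lw_3\geq1,\qquad(e+l)w_3\geq1.\]
In addition, either $cw_1=bw_2+ew_3<1$, or both $cw_1$ and $bw_2+ew_3$ are at least $1$. These conditions imply $w_1\geq S_1$ and $w_2\geq S_2$, so the remaining inequality $(c-k)w_1+(p-b)w_2\geq1$ is automatic. Drawing both regions in the coordinates $(w_1,w_3)$ gives (2) and (3). On both, $\lambda(w)=|w|+\max(0,1-cw_1)$ is affine. At their vertices, $w_2+w_3\leq bw_2+ew_3=\min(1,cw_1)$, so $\lambda\leq1+w_1<2$.
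\end{proof}

The next table lists the bounded edges, each with a direction vector and the derivative of $\lambda$ along it, which we call its \emph{slope}. The unbounded edges are parallel to coordinate axes and have slope $1$.
\[\begin{array}{|l|l|l|}
\hline
\text{edge}&\text{direction}&\text{slope}\\ \hline\hline
SO&-a&\Delta:=d_1+d_2-|a|>0\\
SA&(e,0,c)&\sigma_1:=c+e-ce\\
SB\ (\varepsilon\geq0),\ SC\ (\varepsilon<0)&(bl,a_2,-bk)&\sigma_2:=a_2-bk-bl(c-1)\\
AB&(0,e,-b)&\sigma_3:=e-b\\
CB\ (\varepsilon<0)&(b,c,0)&\sigma_4:=b+c-bc\\
BC\ (\varepsilon>0)&(bl,ek,-bk)&\sigma_5:=bl+k\sigma_3\\ \hline
\end{array}\]
For $k=0$, the last row describes an unbounded edge starting at $B$. One checks directly that
\begin{equation}\label{EqSlopes}
\sigma_2=l\sigma_4+k\sigma_3,\qquad\sigma_5-\sigma_2=(b-1)cl,\qquad a_2\Delta+\sigma_1\sigma_2=(a_2-\sigma_1)(pa_2-\sigma_2)>0.
\end{equation}
An edge of slope zero is called \emph{horizontal}.

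\begin{theo}\label{ThmThree}
Let $Y\subset\C^3$ be a monomial curve given by~\eqref{EqHerzog} and~\eqref{EqRange}. The poles of $Z^{mot}_Y(T)$ are exactly the $\Lf^{\lambda(v)}$, where $v$ runs through all corners except
\begin{enumerate}
\item[(i)] $A$, if $e=1<b$;
\item[(ii)] $B$, if $b=1<e$ and $\varepsilon\neq0$;
\item[(iii)] $B=C$, if $b\geq2$ and $(c,e,k,l)=(2b,2b-1,2b-1,1)$.
\end{enumerate}
A pole $\Lf^{\lambda_0}$ has order two if $\lambda_0$ is the value of $\lambda$ on a horizontal edge, unless this edge is $AB$ and $b=e=1$. All other poles are simple.
\end{theo}

\begin{proof}
If no edge at $v$ is horizontal, then $G_v(m):=G_v(m;\bq)$ is defined, and it tends to $R_v:=R_v(\one)$ for $q\to1$. All tangent cones are simplicial, and~\eqref{EqR} gives
\[R_O=-\frac1\Delta,\qquad R_S=\frac1\Delta+\frac{a_2}{\sigma_1\sigma_2},\qquad R_A=\frac e{\sigma_3}-\frac e{\sigma_1\sigma_3},\]
together with
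\[\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|}
\hline
&R_B&R_C\\ \hline\hline
\varepsilon<0&-\frac b{\sigma_3}+\frac b{\sigma_3\sigma_4}&-\frac{bk}{\sigma_2\sigma_4}\\
\varepsilon=0&-\frac b{\sigma_3}+\frac{bl}{\sigma_2\sigma_3}&(C=B)\\
\varepsilon>0&-\frac{b^2l}{\sigma_3\sigma_5}+\frac{bl}{\sigma_2\sigma_3}&-\frac{bk}{\sigma_5}\\ \hline
\end{array}\]
In each sum of two terms, the second one comes from $\Pi$. Since $O$ is the only corner with $\lambda=2$, it gives a simple pole. \\

\textbf{The exceptional corners.} In cases (i), (ii) and (iii), no edge at the corner is horizontal. We show that its contribution vanishes.

Let $e=1$, and use the coordinates $w_1$, $w_2$ and $j:=bw_2+w_3$. Then, $G_A(m;z)$ is the product of $\sum_{w_2\geq m/p}(z_2z_3^{-b})^{w_2}$ with a function that is regular at $\bq$, where its value is
\begin{equation}\label{EqLinear}
(1-q)^3\sum_{cw_1\geq m,\ j\geq m}q^{w_1+j}+(1-q)^2\sum_{cw_1<m}q^{w_1+m}=(1-q)^2q^m\sum_{w_1\in\Z}q^{w_1}=0.
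\end{equation}
This settles (i). In case (ii), we sum over $w_2$ in the same way. What remains is the sum of $(1-q)^2q^{m+w_1+(1-e)w_3}$ over the lattice points of a half-plane, which is zero.

In case (iii), put $M:=\lceil m/2b\rceil$ and $j:=w_2+2w_3$. In the three-dimensional cone, sum over $w_1\geq M$ and put $i:=w_3$. In the two-dimensional cone, put $i:=w_1$, so that $w_3=bj-2bi$. This gives
\[\frac{G_B(m)}{(1-q)^2}=\sum_{M\leq i\leq bj-m}q^{M-i+j}+\sum_{i<M,\ i\leq bj-m}q^{i-(bj-m)+j}.\]
As sums over half-planes vanish, replacing $i<M$ by $i\geq M$ changes the sign of the second sum. The involution $(i,j)\mapsto(M+bj-m-i,j)$ then shows that the two sums cancel. \\

Now fix a value $\lambda_0<2$ of $\lambda$ at a non-exceptional corner. We distinguish three cases. \\

\textbf{The case of a horizontal edge at level $\lambda_0$.} No two edges of $\Pi$ are parallel. If two of them were horizontal, $\lambda$ would be constant on $\Pi$. Then $\sigma_1=\sigma_3=0$, so $b=c=e=2$, contradicting $\gcd(b,c,e)=1$. If $\sigma_5=0$, then $\sigma_3<0$, so $b\geq2$ and $\sigma_2<0$. Hence, there is only one horizontal edge $vv'$ at level $\lambda_0$. A further corner at this level has a contribution that is regular at $\bq$, so the order of the pole is at most two.

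Let $\sigma(u)$ be the slope of $u\cdot w+\rho(w)$ along $vv'$. The polar parts of $R_v(u)$ and $R_{v'}(u)$ along $\sigma(u)=0$ are opposite. The two corresponding denominators in Theorem~\ref{ThmFormula}(3) differ by a non-zero multiple of $\sigma(u)$. So $Z_Y^{top}(s)$ has a double pole as soon as $\sigma(u)R_v(u)$ is non-zero at $u=\one$. By the formulas above, this holds with $v=S$ for the slopes $\sigma_1$ and $\sigma_2$, with $v=C$ for $\sigma_4$ and $\sigma_5$, and with $v=A$ for $\sigma_3$ if $e>1$.

There remains $b=e=1$. By~\eqref{EqLinear}, $G_A(m;z)$ has a limit when $z\to\bq$ along a general line. Hence, so does $G_B(m;z)$, and the quasi-polynomial in Theorem~\ref{ThmFormula}(2) is periodic. The order is thus at most one. By (F1), the integrals over the tangent cones of a polyhedron add up to the integral over its recession cone, so $\sum_vR_v(u)=1/(u_1u_2u_3)$. Here $R_O+R_S=c+k/l$, and $R_C=-k/l$ if $C$ is a separate corner. Therefore, the value of $R_A(u)+R_B(u)$ at $\one$ is at most $1-c<0$, and we do have a pole. \\

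\textbf{The case of several corners and no horizontal edge at level $\lambda_0$.} These corners are pairwise non-adjacent, so there are exactly two.

If $\varepsilon<0$, they are opposite vertices of the quadrilateral $\Pi$. At each of them, the two outgoing edges of $\Pi$ have slopes of opposite sign, so the term coming from $\Pi$ is negative. For $v=S,A,B,C$, the number $R_v$ is this term times
\[1+\frac{\sigma_1\sigma_2}{a_2\Delta}>0,\qquad(c-1)(e-1)\geq0,\qquad(b-1)(c-1)\geq0,\qquad1,\]
respectively. As the pair is $\{S,B\}$ or $\{A,C\}$, the two $R_v$ have a negative sum.

Otherwise $\varepsilon>0$ and $k>0$, and the pair is $\{A,C\}$ or $\{S,C\}$. For $\{A,C\}$, we have $\sigma_3\sigma_5<0$, so $\sigma_3<0<\sigma_5$. Then, $R_A=\frac e{\sigma_3}(1-\frac1{\sigma_1})\leq0$ and $R_C<0$.

For $\{S,C\}$, we have $\sigma_2\sigma_5<0$, so $|\sigma_2|+|\sigma_5|=(b-1)cl$ by~\eqref{EqSlopes}. Also, $|\sigma_1|<ce$. Since $a_2>cl$ and $a_3>c$, the number
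\[\Delta=(k-1)a_1+(b-1)a_2+(e+l-1)a_3\]
exceeds $1$, $|\sigma_1|$, $|\sigma_2|$ and $|\sigma_5|$. The segment $OS$ contributes a power of $q$ times $(1-q)/(1-q^\Delta)$ to $G_S(m)$. No other term of $G_S(m)+G_C(m)$ has a pole when $q$ is a primitive $\Delta$th root of unity. Hence, this sum is non-zero. \\

\textbf{The case of a single corner $v$ at level $\lambda_0$.} We are done if $R_v\neq0$. By~\eqref{EqSlopes} and the table, and since (i) and (ii) are excluded, $R_v=0$ forces $v=B$, $b\geq2$ and one of the following:
\begin{enumerate}
\item[(a)] $\varepsilon>0$, $\sigma_5=bcl$ and $\sigma_2=cl$;
\item[(b)] $\varepsilon=0$ and $\sigma_2=l$, that is, $k\sigma_3=l(b-1)(c-1)$.
\end{enumerate}
In both cases, $\sigma_3>0$. We assume that $G_B(m)=0$ for all $m$ and deduce (iii). For this, we isolate the part of $G_B(m)$ belonging to a root of unity, in the spirit of the twisted zeta functions of~\cite{DL1}.

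After replacing $cw_1<m$ by $cw_1\geq m$ in the two-dimensional cone, we have $q^{-m\lambda_0}G_B(m)=(1-q)^3\Sigma_3-(1-q)^2\Sigma_2$. Each $\Sigma_d$ has the form
\[\Sigma_d=\sum_{\substack{w\in\Lambda\\ \phi_1(w),\ldots,\phi_d(w)\geq m}}q^{\sum_i\mu_i(\phi_i(w)-m)}=\frac1{\#F}\sum_\chi\prod_{i=1}^d\frac{\chi_i^m}{1-\chi_iq^{\mu_i}}.\]
Here, $\Lambda$ is $\Z^3$ or $\ell_1^\perp\cap\Z^3$, the $\phi_i$ are the exponents of the monomials defining the facets, and $\chi=(\chi_1,\ldots,\chi_d)$ runs through the characters of $F:=\Z^d/\phi(\Lambda)$. Write $\phi_i(\Lambda)=g_i\Z$. Let $\theta$ be a primitive $N$th root of unity, with $N\geq2$. For $q\to1$, the coefficient of $\theta^m$ in $(1-q)^{d-1}\Sigma_d$ tends to
\[\frac{s_d(N)}{(1-\theta)\,\#F\prod_i\mu_i},\qquad s_d(N):=\sum_{N\mid g_i}\mu_i,\]
because only the characters with a single $\chi_i\neq1$ survive. The equality $R_B=0$ says that $\#F\prod_i\mu_i$ is the same for $d=2$ and $d=3$. Hence, $s_2(N)=s_3(N)$ for all $N\geq2$.

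Put $g:=\gcd(b,e)$, which is coprime to $c$. The pairs $(g_i,\mu_i)$ are
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{llll}
d=2:&\big(cg,\frac{\sigma_2}{bcl}\big),&\big(g',-\frac{\sigma_3}{bl}\big);&\\
d=3,\text{ case (a)}:&(c,1),&\big(g,\frac1b\big),&\big(\gcd(k,l),-\frac{\sigma_3}{bl}\big);\\
d=3,\text{ case (b)}:&\big(c,\frac1c\big),&\big(g,\frac1b\big),&\big(e+l,-\frac{\sigma_3}{b(e+l)}\big),
\end{array}\]
where $g'$ is a multiple of $\gcd(k,l)$. In case (a), we get $s_3(c)-s_2(c)\geq1-1/b>0$, a contradiction. In case (b), the equality $s_3(c)=s_2(c)$ reads
\[\frac{b-1}c+\sigma_3\Big(\frac{[c\mid g']}l-\frac{[c\mid e+l]}{e+l}\Big)=0,\]
where a bracket is $1$ if the condition holds and $0$ otherwise. So $c\nmid g'$ and $c\sigma_3=(b-1)(e+l)$. Combining this with $k(e+l)=ce$ and $k\sigma_3=l(b-1)(c-1)$, we obtain
\[e=(c-1)l,\qquad k=c-1,\qquad\sigma_3=(b-1)l,\qquad b=(c-b)l.\]
In particular, $l\mid g$. If $l>1$, then $s_3(cl)<0<s_2(cl)$, a contradiction. Hence, $l=1$ and $c=2b$, which is case (iii).

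In the last two cases, all contributions at level $\lambda_0$ are regular at $\bq$, so the pole is simple.
\end{proof}

None of the following phenomena occurs for a plane semigroup.

\begin{ex}
\begin{enumerate}
\item For $a=(29,13,30)$, the equations are
\[x_1^4-x_2^2x_3^3,\qquad x_2^9-x_1^3x_3,\qquad x_3^4-x_1x_2^7.\]
The values of $\lambda$ at $O,S,A,B$ are $2,\frac{73}{117},\frac{67}{108},\frac58$. We are in case (iii), so $\Lf^{5/8}$ is not a pole.
\item For $a=(22,18,15)$, the equations are $x_1^3-x_2^2x_3^2$ and $x_2^5-x_3^6$. The edge $AB$ is horizontal, and $\Lf^{5/6}$ is a double pole.
\item For $a=(32,14,17)$, the equations are
\[x_1^3-x_2^2x_3^4,\qquad x_2^7-x_1^2x_3^2,\qquad x_3^6-x_1x_2^5.\]
The values of $\lambda$ at $O,S,A,B$ are $2,\frac{65}{98},\frac{55}{84},\frac23$. Here $R_B=0$, whereas
\[\sum_{m\geq1}G_B(m)T^m=-\frac{(1-q)q^2T^2}{1+q^2T^3}.\]
Thus, $\Lf^{2/3}$ is a pole of $Z_Y^{mot}(T)$ in the sense of Section~\ref{SecPrelim}, but $-\frac23$ is not a pole of $Z_Y^{top}(s)$.
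\end{enumerate}
\end{ex}

\end{document}
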